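\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hmargin=22mm,vmargin=30mm]{geometry}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand\Hom{\operatorname{Hom}}
\newcommand\sgn{\operatorname{sgn}}
\newcommand\Cas{\mathrm{Cas}}
\newcommand\U{\mathrm{U}}
\newcommand\C{\mathbb{C}}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\g{\mathfrak{g}}
\newcommand\fk{\mathfrak{k}}
\newcommand\fl{\mathfrak{l}}
\newcommand\fp{\mathfrak{p}}
\newcommand\q{\mathfrak{q}}
\newcommand\qb{\bar{\mathfrak{q}}}
\newcommand\fu{\mathfrak{u}}
\newcommand\PP{\mathcal{P}}
\newcommand\HH{\mathcal{H}}
\newcommand\UU{\mathcal{U}}
\newcommand\ba{\mathbf{a}}
\newcommand\bb{\mathbf{b}}
\newcommand\bc{\mathbf{c}}
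\newcommand\bd{\mathbf{d}}

\title[Theta lifting via translation functors]{Theta lifts of discrete series of real unitary groups via translation functors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short algebraic proof of Ichino's description of the theta lifts of discrete series representations from $\U(p,q)$ to $\U(r,s)$.
The main point is that theta lifting commutes with translation functors, except at one eigenvalue of the Casimir operator.
No automorphic forms, Arthur packets or nonvanishing criteria are used.
The proof also shows that the full theta lift of a discrete series representation is zero or irreducible.
\end{abstract}

\section{Introduction}

Howe \cite{howe} proved that the Weil representation sets up a bijection between certain irreducible representations of the two members of a real reductive dual pair.
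Making this bijection explicit is a separate problem.
For the pair $(\U(p,q),\U(r,s))$, Paul \cite{paul1,paul2} solved it when the ranks $n=p+q$ and $m=r+s$ differ by at most one.
For $m\ge n$, Li \cite{li} found the lifts of sufficiently regular discrete series representations.
Ichino \cite{ichino1} removed the regularity hypothesis and obtained the following result, which is stated in full as Theorem \ref{t:main}.

\begin{thm}
Suppose that a discrete series representation $\pi$ of $\U(p,q)$ has a nonzero theta lift $\theta_{r,s}(\pi)$ to $\U(r,s)$.
\begin{enumerate}
\item For $m>n$, the lift is an explicit module $A_\q(\lambda')$ in the weakly fair range.
\item For $m\le n$, the lift is an explicit discrete series representation.
\end{enumerate}
\end{thm}

The only proof known to us is that of \cite{ichino1}, which was extended to tempered representations in \cite{ichino2}.
It realizes $\pi$ and a very regular discrete series representation $\pi_+$ as two local components of one automorphic representation, and compares their lifts by Arthur's multiplicity formula, on which it is conditional.
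It also uses Li's theorem, the description of real $A$-packets by M{\oe}glin--Renard \cite{mr}, $p$-adic theta lifts \cite{ag}, the Rallis inner product formula, Atobe's nonvanishing criterion \cite{atobe}, and a new nonvanishing theorem for integrals of matrix coefficients.

We keep Ichino's idea of comparing $\pi$ with $\pi_+$, but make the comparison inside the Fock model, and we use none of the results just listed.
Our inputs are the classical theory of harmonic polynomials and the basic properties of discrete series and cohomological induction.
These are recalled in \S\ref{s:theta} and \S\ref{s:rep}, and the theorem is stated in \S\ref{s:main}.

In \S\ref{s:translation} we introduce translation functors $T^\pm_c$.
They are obtained by tensoring with the standard representation or its dual and taking a generalized eigenspace of a Casimir operator $\Omega$.
Writing $\Theta$ for the full theta lift, with a normalization fixed in \S\ref{ss:fock}, we prove the following (Proposition \ref{p:translation}).

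\begin{prop}
If $c\ne\frac12(m-n-1)$, then $\Theta(T_c^\pm\sigma)\cong T_c^\pm\Theta(\sigma)$ for every representation $\sigma$ of $\U(p,q)$ of finite length.
\end{prop}

The reason is elementary.
The generators of the Weyl algebra give two maps $\Phi$ and $\Psi$ such that $\Psi\Phi$ and $\Phi\Psi$ are the operators $\Omega-\frac12(m-n-1)$ of the two groups, and these two products have isomorphic generalized eigenspaces for every nonzero eigenvalue.
In \S\ref{s:proof} we observe that the path from $\pi_+$ to $\pi$ never meets the exceptional value of $c$.
This reduces the theorem to the computation of $\Theta(\pi_+)$.
Here Li's theorem would not suffice, since it describes only the irreducible quotient of $\Theta(\pi_+)$, which a translation to a wall may kill.
We compute $\Theta(\pi_+)$ directly in \S\ref{s:regular}, by comparing the lengths of highest weights.
The cases $m>n$ and $m\le n$ are treated together.

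Several of the ideas have earlier sources.
Translation functors go back to Jantzen and Zuckerman \cite{zuckerman}, and their use for singular $A_\q(\lambda)$ to Vogan \cite{vogan}.
Their description by $\Omega$ is familiar from \cite{as,cr}.
Factoring the matrices of generators of the two Lie algebras is the classical way to compare infinitesimal characters in a dual pair; see \cite{itoh,przebinda}.
We have not seen Proposition \ref{p:translation} in the literature, but it resembles the compatibility of $p$-adic theta lifts with Jacquet functors used in \cite{ag}.
Lemma \ref{l:harmonic} is a variant of Howe's argument in \cite{howe}.
Lemma \ref{l:recognition} is an algebraic form of the description of very regular representations by Schmid's differential operator \cite{schmid,hp,wong}.
For other relations between theta lifting and derived functors, see \cite{adams,ma}.

\subsection*{Notation}

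Representations are $(\g,K)$-modules, and $\sigma^\vee$ is the contragredient of $\sigma$.
We write $\UU(\g)$ for the enveloping algebra.
The space $\R^n$ has standard basis $e_1,\dots,e_n$, inner product $\langle\cdot,\cdot\rangle$ and norm $\|\cdot\|$.
Adding a scalar to a vector means adding it to each coordinate, and $\sgn(0)=0$.

\section{Local theta lifting}
\label{s:theta}

This section fixes a model of the Weil representation and extracts from it one lemma on $K$-types.

\subsection{The Fock model}
\label{ss:fock}

Let $G=\U(p,q)$ and $G'=\U(r,s)$, with maximal compact subgroups $K=\U(p)\times\U(q)$ and $K'=\U(r)\times\U(s)$.
Their complexified Lie algebras $\g=\mathfrak{gl}_n=\fk\oplus\fp$ and $\g'=\mathfrak{gl}_m=\fk'\oplus\fp'$ have bases of matrix units $E_{ij}$ and $E'_{ab}$.
Put $\eta_i=1$ for $i\le p$ and $\eta_i=-1$ for $i>p$.
Likewise put $\eta'_a=1$ for $a\le r$ and $\eta'_a=-1$ for $a>r$.

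We define the Weil representation by the data of \cite[\S4.1]{ichino1}: the additive character is $\psi(t)=e^{-2\pi\sqrt{-1}t}$, and the splitting characters are $(z/|z|)^{m_0}$ and $(z/|z|)^{n_0}$, where $m_0\equiv m$ and $n_0\equiv n \bmod 2$.
Its Fock model (see \cite{howe,konno,paul1}) is the polynomial ring $\PP=\C[t_{ia}\mid 1\le i\le n,\ 1\le a\le m]$, with the following action.
Set
\[
 (X_{ia},Y_{ia})=
 \begin{cases}
  (t_{ia},\ \partial/\partial t_{ia}) & \text{if $\eta_i=\eta'_a$,}\\
  (-\partial/\partial t_{ia},\ t_{ia}) & \text{if $\eta_i\ne\eta'_a$.}
 \end{cases}
\]
The $X$'s commute, the $Y$'s commute, and $[Y_{ia},X_{jb}]=\delta_{ij}\delta_{ab}$.
The two Lie algebras act by
\begin{equation}
\label{eq:fock}
 E_{ij}=\sum_a X_{ia}Y_{ja}+\frac{m+m_0}{2}\,\delta_{ij},\qquad
 E'_{ab}=\sum_i X_{ia}Y_{ib}+\frac{n+n_0}{2}\,\delta_{ab}.
\end{equation}
In particular, $K$ and $K'$ act on $1\in\PP$ through the weights
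\begin{equation}
\label{eq:vacuum}
 \Big(\eta_i\,\frac{r-s}{2}\Big)_i+\frac{m_0}{2},\qquad
 \Big(\eta'_a\,\frac{p-q}{2}\Big)_a+\frac{n_0}{2},
\end{equation}
in agreement with the conventions of \cite[\S7.4]{ichino1}.

The integers $m_0$ and $n_0$ contribute only a twist by $\det^{m_0/2}\boxtimes\det^{n_0/2}$, which is a character of the double covers on which $\det^{1/2}$ is defined.
Theta lifting and cohomological induction are compatible with such twists.
\emph{Except in the statement of Theorem \ref{t:main}, we therefore remove the twist and take $m_0=n_0=0$ in all formulas}, keeping the names $G,K,G',K'$ for the covers.

\subsection{Theta lifts}

For a representation $\sigma$ of $G$ of finite length, let
\[
 \Theta(\sigma)=(\PP\otimes\sigma^\vee)_{\g}
\]
be the space of $\g$-coinvariants.
This defines a $\C$-linear contravariant functor to $(\g',K')$-modules, and the linear dual of $\Theta(\sigma)$ is $\Hom_{\g,K}(\PP,\sigma)$.
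For irreducible $\pi$, the maximal $\pi$-isotypic quotient of $\PP$ is $\pi\boxtimes\Theta(\pi)$.
Thus $\Theta(\pi)$ is the full theta lift.
Its maximal semisimple quotient is the theta lift $\theta_{r,s}(\pi)$, which is zero or irreducible by \cite{howe}.

\subsection{Harmonic polynomials}

We denote a $K$-type or $K'$-type by its \emph{label}, that is, its highest weight minus the corresponding weight in \eqref{eq:vacuum}.

Let $\ba=(\ba_1\ge\ba_2\ge\cdots)$ be a partition, padded with zeros, and let $\ell(\ba)$ be its number of nonzero parts.
If $\ell(\ba)\le l$, let $R_l(\ba)$ be the irreducible representation of $\U(l)$ with highest weight $\ba$.
For $\ell(\ba),\ell(\bb)\le l$, the highest weight of $R_l(\ba)\otimes R_l(\bb)^\vee$ is
\[
 [\ba,\bb]_l=(\ba_1-\bb_l,\ \ba_2-\bb_{l-1},\ \dots,\ \ba_l-\bb_1).
\]
The label of a $K$-type of $\PP$ has a unique expression
\[
 \nu=([\ba,\bb]_p;\,[\bc,\bd]_q),\qquad \ell(\ba)+\ell(\bb)\le p,\quad \ell(\bc)+\ell(\bd)\le q.
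\]
We say that $\nu$ \emph{fits} if $\ell(\ba),\ell(\bd)\le r$ and $\ell(\bb),\ell(\bc)\le s$.
In that case we put
\[
 \nu^\dagger=([\ba,\bd]_r;\,[\bc,\bb]_s),\qquad
 o(\nu)=\sum_{i=1}^r\ba_i\bd_{r+1-i}+\sum_{i=1}^s\bc_i\bb_{s+1-i}.
\]
The integer $o(\nu)\ge0$ measures the overlap of positive and negative parts in $\nu^\dagger$, and
\begin{equation}
\label{eq:overlap}
 \|\nu^\dagger\|^2=\|\nu\|^2-2o(\nu).
\end{equation}
The same definitions apply to $K'$-types, with $(p,q)$ and $(r,s)$ exchanged.

\begin{lem}
\label{l:harmonic}
Let $\sigma\boxtimes\sigma'$ be a nonzero quotient of $\PP$, and let $\nu$ be a $K$-type of $\sigma$.
Then $\nu$ fits.
Moreover, $\sigma'$ is generated by a $K'$-submodule which contains $\nu^\dagger$ at most once and whose other $K'$-types $\tau$ satisfy $\|\tau\|<\|\nu^\dagger\|$.
The same holds with $G$ and $G'$ exchanged.
\end{lem}

\begin{proof}
We use the following classical facts \cite[Chapter III]{kashiwara-vergne}, \cite[\S3]{howe}.
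Consider the ring of polynomials in the $t_{ia}$ with $i\le p$, with the linear action of $\U(p)\times K'$.
Let $\HH_1$ be the common kernel of the operators $\sum_{i\le p}\partial^2/\partial t_{ia}\partial t_{ib}$ for $a\le r<b$.
Then the ring is spanned by the products of elements of $\HH_1$ with polynomials in the invariants $\sum_{i\le p}t_{ia}t_{ib}$ ($a\le r<b$).
Moreover,
\[
 \HH_1\cong\bigoplus_{\ba,\bb}\ [\ba,\bb]_p\boxtimes R_r(\ba)\boxtimes R_s(\bb)^\vee,
\]
where $\ell(\ba)\le r$, $\ell(\bb)\le s$ and $\ell(\ba)+\ell(\bb)\le p$.
The variables with $i>p$ give a similar space $\HH_2$, with $p,r,s$ replaced by $q,s,r$.

For $a\le r<b$, formula \eqref{eq:fock} shows that $E'_{ab}$ and $E'_{ba}$ act as multiplication by $\sum_{i\le p}t_{ia}t_{ib}$ and $\sum_{i>p}t_{ia}t_{ib}$ respectively, up to operators which lower the degree.
Induction on the degree gives $\PP=\UU(\g')(\HH_1\otimes\HH_2)$.
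Hence $\sigma'$, being a quotient of $\Hom_K(\nu,\PP)$, is generated by the image of $\Hom_K(\nu,\HH_1\otimes\HH_2)$.
This space is zero unless $\nu$ fits.
If $\nu$ fits, it is the twist of
\[
 \big(R_r(\ba)\otimes R_r(\bd)^\vee\big)\boxtimes\big(R_s(\bc)\otimes R_s(\bb)^\vee\big)
\]
by the second character in \eqref{eq:vacuum}.
It contains $\nu^\dagger$ once.
For any other constituent $\tau$, the difference $\nu^\dagger-\tau$ is a nonzero sum of positive roots of $K'$.
Since $\tau$ is dominant, we get $\|\nu^\dagger\|^2\ge\|\tau\|^2+\|\nu^\dagger-\tau\|^2>\|\tau\|^2$.
The last assertion holds because \eqref{eq:fock} is symmetric in the two groups.
\end{proof}

\section{Representations of real unitary groups}
\label{s:rep}

Here we collect the standard facts that we need.
They are stated for $G$ and will be applied to $G'$ as well.
We use the diagonal Cartan subalgebra, and the compact roots $e_i-e_j$ with $i<j$ are taken to be positive.
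For a subspace $\mathfrak f\subset\g$ stable under the Cartan subalgebra, $\Delta(\mathfrak f)$ is its set of roots and $\rho(\mathfrak f)$ is half their sum.

\subsection{Discrete series representations}
\label{ss:ds}

A Harish-Chandra parameter $\lambda$ has distinct coordinates, which decrease along the first $p$ places and along the last $q$ places.
They lie in $\Z+\frac{n-1}{2}$ before the twist of \S\ref{ss:fock} is removed, and in $\Z+\frac{n-m-1}{2}$ afterwards.
Let $\pi(\lambda)$ be the associated discrete series representation.
It contains the $K$-type with highest weight
\begin{equation}
\label{eq:lkt}
 \Big(\lambda_i-\frac{\eta_i}{2}\sum_j\eta_j\sgn(\lambda_i-\lambda_j)\Big)_i,
\end{equation}
called its lowest $K$-type.
The highest weight of any other $K$-type is obtained from this one by adding roots $e_i-e_j$ with $\lambda_i>\lambda_j$ \cite[Theorem 9.20]{knapp}.

\subsection{Cohomologically induced representations}
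\label{ss:cohom}

Let $\xi\in\R^n$ be weakly decreasing along the first $p$ and along the last $q$ places.
It defines a $\theta$-stable parabolic subalgebra $\q=\q(\xi)=\fl\oplus\fu$ with $\Delta(\fu)=\{e_i-e_j\mid\xi_i>\xi_j\}$.
Let $\qb=\fl\oplus\bar\fu$ be the opposite subalgebra, $L$ the normalizer of $\q$ in $G$, and $S=\dim(\fu\cap\fk)$.
The level sets of $i\mapsto\xi_i$ are called the \emph{blocks} of $\q$.

Let $\Pi_i$ be the $i$th derived Bernstein functor from $(\g,L\cap K)$-modules to $(\g,K)$-modules, and let $\Pi_i^K$ be its analogue for $\fk$.
Suppose that $\Lambda\in\R^n$ has a constant value $\Lambda_J$ on each block $J$, and that $\Lambda-\rho(\fu)$ is the differential of a character of $L$.
Put
\[
 M_\q[\Lambda]=\UU(\g)\otimes_{\UU(\qb)}\C_{\Lambda+\rho(\fu)},\qquad
 A_\q[\Lambda]=\Pi_S(M_\q[\Lambda]).
\]
Thus $A_\q[\Lambda]$ is the module $A_\q(\Lambda-\rho(\fu))$ of \cite[(5.6)]{kv}; this normalization is also used in \cite{ichino2}.
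The infinitesimal character of $M_\q[\Lambda]$ is the union of the strings
\begin{equation}
\label{eq:strings}
 \Lambda_J+\tfrac{|J|-1}{2},\ \ \Lambda_J+\tfrac{|J|-3}{2},\ \ \dots,\ \ \Lambda_J-\tfrac{|J|-1}{2}.
\end{equation}
We also put $\mu(\q,\Lambda)=\Lambda+\rho(\fu\cap\fp)-\rho(\fu\cap\fk)$, so that
\begin{equation}
\label{eq:bottom}
 \mu(\q,\Lambda)_i=\Lambda_i-\frac{\eta_i}{2}\sum_j\eta_j\sgn(\xi_i-\xi_j).
\end{equation}
We shall use the following facts.
\begin{enumerate}[label=(C\arabic*),ref=C\arabic*]
\item\label{c:tensor}
The functors $\Pi_i$ commute with tensoring by finite-dimensional $(\g,K)$-modules and with the action of the center of $\UU(\g)$.
For a $(\fk,L\cap K)$-module $Z$, induction in stages gives $\Pi_i(\UU(\g)\otimes_{\UU(\fk)}Z)\cong\UU(\g)\otimes_{\UU(\fk)}\Pi_i^K(Z)$.
See \cite[Chapters II and V]{kv}.
\item\label{c:bwb}
(Borel--Weil--Bott.)
Let $Z$ be an irreducible $L\cap K$-module with highest weight $\nu+2\rho(\fu\cap\fk)$, where $\nu$ is dominant for $K$.
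Then $\Pi_i^K(\UU(\fk)\otimes_{\UU(\qb\cap\fk)}Z)$ vanishes for $i\ne S$, and for $i=S$ it is irreducible with highest weight $\nu$.
See \cite[Chapter IV]{kv}.
\item\label{c:good}
If $\langle\Lambda,\zeta\rangle\ge n$ for all $\zeta\in\Delta(\fu)$, then the parameter is in the good range, and $A_\q[\Lambda]$ is irreducible \cite[Chapter VIII]{kv}.
\item\label{c:fair}
If $\langle\Lambda,\zeta\rangle\ge0$ for all $\zeta\in\Delta(\fu)$ (the weakly fair range), then $A_\q[\Lambda]$ is a unitarizable module of finite length, possibly zero \cite{vogan}.
\item\label{c:ds}
For a Harish-Chandra parameter $\lambda$, we have $\pi(\lambda)\cong A_{\q(\lambda)}[\lambda]$ \cite[\S XI.8]{kv}.
\end{enumerate}

\section{Statement of the main theorem}
\label{s:main}

We can now give the precise form of \cite[Theorem 4.1]{ichino1}.

\subsection{Setup}

Let $\lambda$ be a Harish-Chandra parameter for $G$.
Call a coordinate of $\lambda-\frac{m_0}{2}$ \emph{inner} if its absolute value is at most $\frac{n-m-1}{2}$, and \emph{outer} otherwise.
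For $m\ge n$, all coordinates are outer.
Write
\[
 \lambda-\frac{m_0}{2}=(\alpha_1,\dots,\alpha_x,\ *\,,\ \beta_1,\dots,\beta_y;\ \gamma_1,\dots,\gamma_z,\ *\,,\ \delta_1,\dots,\delta_w),
\]
where the semicolon follows the $p$th place, each $*$ is a possibly empty list of inner coordinates, and the named coordinates are outer, with $\alpha_i,\gamma_i>0$ and $\beta_i,\delta_i\le0$.
If $m\le n$, then $0$ cannot be an outer coordinate, so $\beta_i,\delta_i<0$.

When $x+w\le r$ and $z+y\le s$, we define
\begin{equation}
\label{eq:Lambda}
 \Lambda=(\alpha_1,\dots,\alpha_x,\underbrace{0,\dots,0}_{r-x-w},\delta_1,\dots,\delta_w;\
 \gamma_1,\dots,\gamma_z,\underbrace{0,\dots,0}_{s-z-y},\beta_1,\dots,\beta_y)\in\R^m.
\end{equation}
We refer to the braced entries as the \emph{inserted zeros}.
Let $\xi$ be the result of replacing them by $\frac14$, and put $\q=\q(\xi)=\fl\oplus\fu\subset\g'$.
Any number lying above all $\beta_i,\delta_i$ and below all $\alpha_i,\gamma_i$ gives the same $\q$ as $\frac14$.

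\subsection{Explicit description of theta lifts}

\begin{thm}
\label{t:main}
Let $\pi$ be the discrete series representation of $\U(p,q)$ with Harish-Chandra parameter $\lambda$, and suppose that $\theta_{r,s}(\pi)\ne0$.
\begin{enumerate}
\item
Let $m>n$.
Then $x+w\le r$ and $z+y\le s$, and $\theta_{r,s}(\pi)\cong A_\q(\lambda')$, where $\lambda'=\Lambda-\rho(\fu)+\frac{n_0}{2}$ is weakly fair.
Explicitly, $\lambda'-\frac{n_0}{2}$ is obtained from \eqref{eq:Lambda} by replacing each inserted zero by $x+z-\frac n2$ and the other entries by
\begin{align*}
 \alpha_i'&=\alpha_i-\tfrac{m+1}{2}+i+\#\{j\mid\gamma_j>\alpha_i\}, &
 \beta_i'&=\beta_i+\tfrac{m-1}{2}+i-y-\#\{j\mid\delta_j<\beta_i\},\\
 \gamma_i'&=\gamma_i-\tfrac{m+1}{2}+i+\#\{j\mid\alpha_j>\gamma_i\}, &
 \delta_i'&=\delta_i+\tfrac{m-1}{2}+i-w-\#\{j\mid\beta_j<\delta_i\}.
\end{align*}
\item
Let $m\le n$ and $k=n-m$.
Then the inner coordinates are the $k$ numbers $\frac{k-1}{2},\frac{k-3}{2},\dots,-\frac{k-1}{2}$, and they lie either all in the first $p$ places or all in the last $q$ places.
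Moreover $x+w=r$ and $z+y=s$, and $\theta_{r,s}(\pi)$ is the discrete series representation with Harish-Chandra parameter
\[
 (\alpha_1,\dots,\alpha_x,\delta_1,\dots,\delta_w;\ \gamma_1,\dots,\gamma_z,\beta_1,\dots,\beta_y)+\frac{n_0}{2}.
\]
\end{enumerate}
In both cases, $\Theta(\pi)=\theta_{r,s}(\pi)$.
\end{thm}

\begin{rem}
The last assertion is not part of the statement in \cite{ichino1}.
It shows that the full theta lift of $\pi$ is irreducible.
\end{rem}

\section{Translation functors}
\label{s:translation}

We show that theta lifting and cohomological induction respond to translation in the same way.

\subsection{Definition}

Let $F_+=\C^n$ be the standard representation of $\g$, with basis $v_i$, and let $F_-$ be its dual, with dual basis $v_i^*$.
For a $(\g,K)$-module $\sigma$ and a sign $\epsilon=\pm1$, the operator
\[
 \Omega=\sum_{i,j}E_{ij}\otimes E_{ji}+\frac{n-1}{2}
\]
is an endomorphism of the $(\g,K)$-module $F_\epsilon\otimes\sigma$.
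For $c\in\C$, put
\[
 T_c^\epsilon\sigma=\bigcup_{l\ge1}\ker(\Omega-c)^l\ \subset\ F_\epsilon\otimes\sigma.
\]
For $G'$ we define $F'_\pm$, $v'_a$, $\Omega'$ and $T^\epsilon_c$ in the same way, with $m$ in place of $n$.
Put
\[
 c_0=\frac{m-n-1}{2}.
\]

\subsection{Translation of theta lifts}

\begin{prop}
\label{p:translation}
Let $\sigma$ be a representation of $G$ of finite length.
If $c\ne c_0$, then
\[
 \Theta(T_c^\epsilon\sigma)\cong T_c^\epsilon\Theta(\sigma).
\]
\end{prop}

\begin{proof}
Take $\epsilon=+1$ first.
Define maps $\Phi:F_-\otimes\PP\to F'_+\otimes\PP$ and $\Psi:F'_+\otimes\PP\to F_-\otimes\PP$ by
\[
 \Phi(v_i^*\otimes f)=\sum_a v'_a\otimes Y_{ia}f,\qquad
 \Psi(v'_a\otimes f)=\sum_i v_i^*\otimes X_{ia}f.
\]
Under commutators with the operators \eqref{eq:fock}, the $X_{ia}$ transform like the basis $v_i\otimes v'_a$, and the $Y_{ia}$ transform like its dual basis.
Hence $\Phi$ and $\Psi$ are $\g\times\g'$-equivariant.
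By \eqref{eq:fock} and the commutation relations,
\begin{align}
 \Psi\Phi(v_i^*\otimes f)&=\sum_j v_j^*\otimes E_{ji}f-\frac m2\,v_i^*\otimes f,\label{eq:psiphi}\\
 \Phi\Psi(v'_a\otimes f)&=\sum_b v'_b\otimes E'_{ab}f+\frac n2\,v'_a\otimes f.\label{eq:phipsi}
\end{align}
Tensoring with $\sigma^\vee$ and taking $\g$-coinvariants, we obtain $(\g',K')$-maps
\[
 \Phi:\Theta(F_+\otimes\sigma)\longrightarrow F'_+\otimes\Theta(\sigma),\qquad
 \Psi:F'_+\otimes\Theta(\sigma)\longrightarrow\Theta(F_+\otimes\sigma).
\]
Formula \eqref{eq:phipsi} says that $\Phi\Psi=\Omega'-\frac{m-1}{2}+\frac n2=\Omega'-c_0$.
For the other product, note that in the coinvariants of $F_-\otimes\PP\otimes\sigma^\vee$ we have
\[
 \sum_j v_j^*\otimes E_{ji}f\otimes u=n\,v_i^*\otimes f\otimes u-\sum_j v_j^*\otimes f\otimes E_{ji}u .
\]
The transpose of $\Omega-\frac{n-1}{2}$ acts on $F_-\otimes\sigma^\vee$ by $v_i^*\otimes u\mapsto-\sum_jv_j^*\otimes E_{ji}u$.
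Thus \eqref{eq:psiphi} gives
\[
 \Psi\Phi=\Theta(\Omega)-\frac{n-1}{2}+n-\frac m2=\Theta(\Omega)-c_0.
\]

The maps $\Phi$ and $\Psi$ intertwine $\Psi\Phi$ and $\Phi\Psi$, so they restrict to maps between the generalized eigenspaces with eigenvalue $c-c_0$.
Both products are invertible there, since $c\ne c_0$.
Hence $\Phi$ is an isomorphism from the generalized $c$-eigenspace of $\Theta(\Omega)$ onto $T_c^+\Theta(\sigma)$.
Since $F_+\otimes\sigma$ has finite length, it is the direct sum of finitely many generalized eigenspaces of $\Omega$.
The generalized $c$-eigenspace of $\Theta(\Omega)$ is therefore $\Theta(T_c^+\sigma)$.

For $\epsilon=-1$, replace $(X_{ia},Y_{ia})$ by $(Y_{ia},-X_{ia})$.
This preserves the commutation relations, which are all that we used, and turns the operators $E_{ij},E'_{ab}$ of \eqref{eq:fock} into $-E_{ji},-E'_{ba}$.
These automorphisms of $\g$ and $\g'$ exchange the standard representations with their duals and preserve $\Omega$ and $\Omega'$.
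So the same calculation applies.
\end{proof}

\subsection{Translation of cohomologically induced representations}

The next lemma is a standard computation.
It holds for any $\q$ and $\Lambda$ as in \S\ref{ss:cohom}, for either group.

\begin{lem}
\label{l:translation}
Let $\{i\}$ be a block of $\q$, and put $c=\epsilon\Lambda_i$.
Suppose that $c\ne\epsilon\Lambda_J+\frac{|J|-1}{2}$ for every other block $J$.
Then $T_c^\epsilon A_\q[\Lambda]\cong A_\q[\Lambda+\epsilon e_i]$.
\end{lem}

\begin{proof}
Let $\chi$ be the infinitesimal character \eqref{eq:strings} of $M=M_\q[\Lambda]$.
The Casimir element $\Cas=\sum_{j,l}E_{jl}E_{lj}$ acts on $F_\epsilon$ by $n$.
It acts on $M$ and on $A_\q[\Lambda]$ by $\kappa=\|\chi\|^2-\kappa_0$, where $\kappa_0$ depends only on $n$.
Hence $\Omega=\frac12(\Cas-\kappa-1)$ on both $F_\epsilon\otimes M$ and $F_\epsilon\otimes A_\q[\Lambda]$.
By \eqref{c:tensor}, we get $T_c^\epsilon A_\q[\Lambda]\cong\Pi_S(T_c^\epsilon M)$, where $T_c^\epsilon M$ is again the generalized $c$-eigenspace of $\Omega$.

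The $\qb$-module $F_\epsilon$ has one composition factor for each block $J$, namely the standard representation of $\mathfrak{gl}_{|J|}$ or its dual.
So $F_\epsilon\otimes M=\UU(\g)\otimes_{\UU(\qb)}(F_\epsilon\otimes\C_{\Lambda+\rho(\fu)})$ has a filtration with one subquotient for each $J$.
This subquotient has infinitesimal character $\chi+\epsilon e_j$, where $\chi_j=\Lambda_J+\epsilon\frac{|J|-1}{2}$ is an end of the string attached to $J$.
On it, $\Omega$ acts by
\[
 \tfrac12\big(\|\chi+\epsilon e_j\|^2-\|\chi\|^2-1\big)=\epsilon\chi_j=\epsilon\Lambda_J+\tfrac{|J|-1}{2}.
\]
By hypothesis, this equals $c$ only for $J=\{i\}$, and that subquotient is $M_\q[\Lambda+\epsilon e_i]$.
\end{proof}

\section{Proof of the main theorem}
\label{s:proof}

We deduce Theorem \ref{t:main} from a special case, whose proof is postponed to \S\ref{s:regular}.
Recall that we take $m_0=n_0=0$.

\subsection{The sufficiently regular case}

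Say that $\lambda$ is \emph{$N$-regular} if its outer coordinates have absolute value at least $N$ and differ from each other by at least $N$.

\begin{prop}
\label{p:regular}
There is a positive integer $N$, depending only on $m$ and $n$, with the following property.
If $\lambda$ is $N$-regular and $\Theta(\pi(\lambda))\ne0$, then $x,y,z,w$ and the inner coordinates satisfy the conditions asserted in Theorem \ref{t:main}, and $\Theta(\pi(\lambda))\cong A_\q[\Lambda]$.
\end{prop}

\subsection{Translation to the general case}

Let $\pi=\pi(\lambda)$ be as in Theorem \ref{t:main}, so that $\Theta(\pi)\ne0$.
Add $jN$ to the $j$th smallest positive outer coordinate of $\lambda$, and subtract $jN$ from the $j$th largest nonpositive outer coordinate, for all $j$.
The result $\lambda_+$ is $N$-regular.
Now move these coordinates back, one unit at a time, finishing with each coordinate before starting on the next and treating those nearest to $0$ first.
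This gives a sequence of Harish-Chandra parameters
\[
 \lambda_+=\lambda^{(0)},\ \lambda^{(1)},\ \dots,\ \lambda^{(l)}=\lambda.
\]
They all have the same inner coordinates, the same ordering of coordinates, and the same $x,y,z,w$.

Consider one step $\lambda^{(j+1)}=\lambda^{(j)}+\epsilon e_i$, and put $c=\epsilon\lambda_i^{(j)}$.
The step is towards $0$ and ends at an outer coordinate, so
\begin{equation}
\label{eq:avoid}
 c=-|\lambda_i^{(j+1)}|-1<-\frac{n-m-1}{2}-1=c_0.
\end{equation}
Since the coordinates of $\lambda^{(j)}$ are distinct, \eqref{c:ds} and Lemma \ref{l:translation} give $\pi(\lambda^{(j+1)})\cong T_c^\epsilon\pi(\lambda^{(j)})$.
By \eqref{eq:avoid} and Proposition \ref{p:translation},
\begin{equation}
\label{eq:step}
 \Theta(\pi(\lambda^{(j+1)}))\cong T_c^\epsilon\,\Theta(\pi(\lambda^{(j)})).
\end{equation}
In particular $\Theta(\pi(\lambda_+))\ne0$, and Proposition \ref{p:regular} applies to $\lambda_+$.
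This proves the assertions of the theorem about $x,y,z,w$ and the inner coordinates.

Let $\Lambda^{(j)}$ be the vector \eqref{eq:Lambda} attached to $\lambda^{(j)}$.
The subalgebra $\q$ does not depend on $j$.
Its blocks are one singleton for each outer coordinate and, if $m>n$, the block $J$ of the $m-n$ inserted zeros.
For this block, $\epsilon\Lambda^{(j)}_J+\frac{|J|-1}{2}=c_0$.
So \eqref{eq:avoid} and the distinctness of the outer coordinates allow us to apply Lemma \ref{l:translation} to $G'$, and we get
\[
 A_\q[\Lambda^{(j+1)}]\cong T_c^\epsilon A_\q[\Lambda^{(j)}].
\]
Comparing this with \eqref{eq:step}, and starting from $\Theta(\pi(\lambda_+))\cong A_\q[\Lambda^{(0)}]$, we conclude that
\[
 \Theta(\pi)\cong A_\q[\Lambda].
\]

\subsection{Completion of the proof}

If $\xi_a>\xi_b$, then $\Lambda_a\ge\Lambda_b$.
Thus $\Lambda$ is weakly fair, and $\Theta(\pi)$ is semisimple by \eqref{c:fair}.
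Hence $\theta_{r,s}(\pi)=\Theta(\pi)\cong A_\q[\Lambda]$.

If $m\le n$, there are no inserted zeros, and $A_\q[\Lambda]$ is the discrete series representation with parameter $\Lambda$ by \eqref{c:ds}.
If $m>n$, the explicit formulas follow from $A_\q[\Lambda]=A_\q(\Lambda-\rho(\fu))$ and
\[
 \rho(\fu)_a=\tfrac12\big(\#\{b\mid\xi_b<\xi_a\}-\#\{b\mid\xi_b>\xi_a\}\big).
\]
Restoring the twist adds $\frac{n_0}{2}$ to the parameter.
This proves Theorem \ref{t:main}, given Proposition \ref{p:regular}.

\section{Theta lifts of sufficiently regular discrete series}
\label{s:regular}

It remains to prove Proposition \ref{p:regular}.
We first show how to recognize a very regular $A_\q[\Lambda]$ from a few of its $K$-types.

\subsection{A recognition criterion}

In this subsection, $\q$ and $\Lambda$ are arbitrary as in \S\ref{ss:cohom}.

\begin{lem}
\label{l:recognition}
Suppose that $\langle\Lambda,\zeta\rangle$ is sufficiently large, in terms of $n$ alone, for all $\zeta\in\Delta(\fu)$.
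Put $\mu=\mu(\q,\Lambda)$.
Let $\sigma$ be a $(\g,K)$-module generated by an irreducible $K$-submodule with highest weight $\mu$.
If $\sigma$ has no $K$-type with highest weight $\mu+\zeta$ for $\zeta\in\Delta(\qb\cap\fp)$, then $\sigma\cong A_\q[\Lambda]$.
\end{lem}

\begin{proof}
Take the standard Koszul resolution of the $\qb$-module $\C_{\Lambda+\rho(\fu)}$ relative to the subalgebra $\qb\cap\fk$, and induce it to $\g$.
This gives an exact sequence of $(\g,L\cap K)$-modules
\[
 \cdots\to M_1\to M_0\to M_\q[\Lambda]\to0,\qquad
 M_j=\UU(\g)\otimes_{\UU(\qb\cap\fk)}Z_j,\quad
 Z_j={\textstyle\bigwedge^j}(\qb\cap\fp)\otimes\C_{\Lambda+\rho(\fu)}.
\]
We have $\Lambda+\rho(\fu)=\mu+2\rho(\fu\cap\fk)$.
So the composition factors of $Z_j$ are irreducible $L\cap K$-modules with highest weights $\mu+\zeta+2\rho(\fu\cap\fk)$, where $\zeta$ is a sum of $j$ distinct roots of $\qb\cap\fp$.
Each such $\mu+\zeta$ is dominant for $L\cap K$.
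It is also positive on $\Delta(\fu\cap\fk)$ by the hypothesis on $\Lambda$, and hence dominant for $K$.
By \eqref{c:tensor} and \eqref{c:bwb},
\[
 \Pi_i(M_j)=0\quad(i\ne S),\qquad \Pi_S(M_j)\cong\UU(\g)\otimes_{\UU(\fk)}V_j,
\]
where the $K$-types of $V_j$ have these highest weights $\mu+\zeta$.
In particular, $V_0$ is irreducible with highest weight $\mu$.

Put $B_0=M_\q[\Lambda]$, and for $j\ge1$ let $B_j$ be the image of $M_j$ in $M_{j-1}$.
The exact sequences $\Pi_i(M_j)\to\Pi_i(B_j)\to\Pi_{i-1}(B_{j+1})$ show, by induction on $i$, that $\Pi_i(B_j)=0$ for all $i<S$ and all $j$.
They then show that $\Pi_S(M_j)\to\Pi_S(B_j)$ is surjective.
We thus obtain an exact sequence
\[
 \UU(\g)\otimes_{\UU(\fk)}V_1\longrightarrow\UU(\g)\otimes_{\UU(\fk)}V_0\longrightarrow A_\q[\Lambda]\longrightarrow0.
\]
By assumption, the middle term surjects onto $\sigma$, and $\Hom_K(V_1,\sigma)=0$.
So $\sigma$ is a nonzero quotient of $A_\q[\Lambda]$, which is irreducible by \eqref{c:good}.
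\end{proof}

\subsection{A generating $K'$-type}

For the rest of the paper, $\lambda$ is $N$-regular, $\pi=\pi(\lambda)$, and $\Theta(\pi)\ne0$.
We write $O(1)$ for quantities bounded in terms of $m$ and $n$, and we take $N$ large compared with all of them.
By \eqref{eq:vacuum} and \eqref{eq:lkt}, the label $\mu$ of the lowest $K$-type of $\pi$ is given by
\begin{equation}
\label{eq:mu}
 \mu_i=\lambda_i-\frac{\eta_i}{2}\Big(r-s+\sum_j\eta_j\sgn(\lambda_i-\lambda_j)\Big)=\lambda_i+O(1).
\end{equation}
Let $\mu^\circ$ be obtained from $\mu$ by putting $0$ in the places of the inner coordinates.
Then $\lambda_i>\lambda_j$ implies $\mu^\circ_i\ge\mu^\circ_j$.
By \S\ref{ss:ds}, every $K$-type $\nu$ of $\pi$ satisfies $\langle\nu,\mu^\circ\rangle\ge\langle\mu,\mu^\circ\rangle=\|\mu^\circ\|^2$, and hence $\|\nu\|\ge\|\mu^\circ\|$.

Apply Lemma \ref{l:harmonic}, with the two groups exchanged, to a $K'$-type $\tau$ of $\Theta(\pi)$.
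It shows that $\tau$ fits and that $\pi$ has a $K$-type of norm at most $\|\tau^\dagger\|$.
By \eqref{eq:overlap}, we obtain
\begin{equation}
\label{eq:key}
 \|\tau\|^2-2o(\tau)\ge\|\mu^\circ\|^2\qquad\text{for every $K'$-type $\tau$ of $\Theta(\pi)$.}
\end{equation}
Next apply Lemma \ref{l:harmonic} to $\mu$.
It shows that $\mu$ fits and that some such $\tau$ has $\|\tau\|^2\le\|\mu\|^2-2o(\mu)$.
Therefore
\[
 2o(\mu)\le\|\mu\|^2-\|\mu^\circ\|^2=O(1).
\]

Write $\mu=([\ba,\bb]_p;[\bc,\bd]_q)$.
The outer coordinates give the first $x,y,z,w$ parts of $\ba,\bb,\bc,\bd$ respectively, and these parts are at least $N-O(1)$.
Any further nonzero parts come from the inner places.
If $x>0$, then $\ba_x\bd_{r+1-x}\le o(\mu)=O(1)$, which forces $\bd_{r+1-x}=0$.
So $\ell(\bd)\le r-x$, and this also holds for $x=0$ because $\mu$ fits.
Arguing in the same way with the other partitions, we find
\begin{equation}
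\label{eq:lengths}
 x\le\ell(\ba)\le r-w,\quad y\le\ell(\bb)\le s-z,\quad z\le\ell(\bc)\le s-y,\quad w\le\ell(\bd)\le r-x.
\end{equation}
In particular, $x+w\le r$ and $z+y\le s$, so there are at most $m$ outer coordinates.

Suppose that $m\le n$, and put $k=n-m$.
There are only $k$ possible values for an inner coordinate, namely $\frac{k-1}{2},\dots,-\frac{k-1}{2}$.
So all of them occur, and $x+w=r$ and $z+y=s$.
Then equality holds throughout \eqref{eq:lengths}, which means that $\mu=\mu^\circ$.
If $m>n$, then $\mu=\mu^\circ$ trivially.

In both cases, the partitions $\ba,\bb,\bc,\bd$ have lengths exactly $x,y,z,w$, and so $o(\mu)=0$.
Put
\[
 \mu'=\mu^\dagger=([\ba,\bd]_r;[\bc,\bb]_s).
\]
Then $\|\mu'\|=\|\mu^\circ\|$, so \eqref{eq:key} excludes all $K'$-types of norm less than $\|\mu'\|$.
By Lemma \ref{l:harmonic}, \emph{$\Theta(\pi)$ is generated by a single copy of the $K'$-type $\mu'$.}

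\subsection{Comparison of highest weights}

We now check that $\mu'$ is the label of $\mu(\q,\Lambda)$, and that the inner coordinates lie on one side of the semicolon.
By \eqref{eq:vacuum} and \eqref{eq:bottom}, the label of $\mu(\q,\Lambda)$ has coordinates
\begin{equation}
\label{eq:mu'}
 \Lambda_a-\frac{\eta'_a}{2}\Big(p-q+\sum_b\eta'_b\sgn(\xi_a-\xi_b)\Big).
\end{equation}
Put $h_+=x-z$ and $h_-=y-w$.
Let $h$ be the sum of the $\eta_i$ over the inner places, and let $h'$ be the sum of the $\eta'_a$ over the inserted zeros.
Then
\[
 p-q=h_++h_-+h,\qquad r-s=h_+-h_-+h'.
\]

Let $\lambda_i$ be an outer coordinate, and let $a$ be its place in $\Lambda$.
Let $\Sigma$ be the sum of $\eta_j\sgn(\lambda_i-\lambda_j)$ over the outer coordinates $\lambda_j$ on the same side of $\frac14$ as $\lambda_i$.
\begin{itemize}
\item
If $\lambda_i>0$, then $\eta'_a=\eta_i$.
The brackets in \eqref{eq:mu} and \eqref{eq:mu'} are $r-s+\Sigma+h+h_-$ and $p-q+\Sigma+h'-h_-$, which are equal.
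\item
If $\lambda_i\le0$, then $\eta'_a=-\eta_i$.
The brackets are $r-s+\Sigma-h_+-h$ and $p-q-\Sigma-h_+-h'$, whose sum is zero.
\end{itemize}
In both cases \eqref{eq:mu'} equals $\mu_i$.
Inserted zeros occur only if $m>n$, in which case $h=0$.
At such a place the bracket in \eqref{eq:mu'} is $p-q-h_+-h_-=0$, so \eqref{eq:mu'} vanishes.
This shows that $\mu'$ is the label of $\mu(\q,\Lambda)$.

If $m<n$, then $h'=0$.
At the place $i$ with $\lambda_i=\frac{k-1}{2}$, the bracket in \eqref{eq:mu} is $r-s-h_++h_-+h-\eta_i=h-\eta_i$.
Since $\mu=\mu^\circ$, we get $0=\mu_i=\frac12(k-\eta_ih)$.
Thus $h=\pm k$, which says that the $k$ inner places all have the same sign $\eta$.

\subsection{The neighbouring $K'$-types}

By Lemma \ref{l:recognition}, applied to $G'$, it remains to show that $\Theta(\pi)$ has no $K'$-type $\tau=\mu'+\zeta$ with $\zeta\in\Delta(\qb\cap\fp')$.
Suppose that it has one.

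If $-\zeta\in\Delta(\fu)$, then $\langle\mu',\zeta\rangle\le-N+O(1)$.
So $\|\tau\|<\|\mu'\|$, contrary to \eqref{eq:key}.

Otherwise $\zeta=\pm(e_a-e_b)$, where $a\le r<b$ are places of inserted zeros.
Then $\|\tau\|^2=\|\mu'\|^2+2$.
Also $m>n$, so $x+y=p$ and $z+w=q$.
Let a superscript $+$ denote the result of appending a part $1$ to a partition.
Since $\tau$ is dominant, it is one of
\[
 ([\ba^+,\bd]_r;[\bc,\bb^+]_s),\qquad([\ba,\bd^+]_r;[\bc^+,\bb]_s).
\]
Recall that $\tau$ fits.
In the first case this gives $x+1\le p$, so $y\ge1$ and $o(\tau)\ge\ba^+_{x+1}\bb^+_{p-x}=\bb_y\ge2$.
In the second case it gives $z+1\le q$, so $w\ge1$ and $o(\tau)\ge\bc^+_{z+1}\bd^+_{q-z}=\bd_w\ge2$.
Either way $\|\tau\|^2-2o(\tau)<\|\mu'\|^2$, again contrary to \eqref{eq:key}.

Hence $\Theta(\pi)\cong A_\q[\Lambda]$.
Proposition \ref{p:regular} is proved, and with it Theorem \ref{t:main}.
\qed

\begin{thebibliography}{99}

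\bibitem{adams}
J.~Adams, \emph{Discrete spectrum of the reductive dual pair $(O(p,q),Sp(2m))$}, Invent. Math. \textbf{74} (1983).

\bibitem{as}
T.~Arakawa and T.~Suzuki, \emph{Duality between $\mathfrak{sl}_n(\C)$ and the degenerate affine Hecke algebra}, J. Algebra \textbf{209} (1998).

\bibitem{atobe}
H.~Atobe, \emph{On the non-vanishing of theta liftings of tempered representations of $U(p,q)$}, arXiv:1610.07794.

\bibitem{ag}
H.~Atobe and W.~T.~Gan, \emph{Local theta correspondence of tempered representations and Langlands parameters}, Invent. Math. \textbf{210} (2017).

\bibitem{cr}
J.~Chuang and R.~Rouquier, \emph{Derived equivalences for symmetric groups and $\mathfrak{sl}_2$-categorification}, Ann. of Math. \textbf{167} (2008).

\bibitem{hp}
R.~Hotta and R.~Parthasarathy, \emph{Multiplicity formulae for discrete series}, Invent. Math. \textbf{26} (1974).

\bibitem{howe}
R.~Howe, \emph{Transcending classical invariant theory}, J. Amer. Math. Soc. \textbf{2} (1989).

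\bibitem{ichino1}
A.~Ichino, \emph{Theta lifting for discrete series representations of real unitary groups}, arXiv:2002.09148.

\bibitem{ichino2}
A.~Ichino, \emph{Theta lifting for tempered representations of real unitary groups}, arXiv:2008.06174.

\bibitem{itoh}
M.~Itoh, \emph{Correspondences of the Gelfand invariants in reductive dual pairs}, J. Aust. Math. Soc. \textbf{75} (2003).

\bibitem{kashiwara-vergne}
M.~Kashiwara and M.~Vergne, \emph{On the Segal--Shale--Weil representations and harmonic polynomials}, Invent. Math. \textbf{44} (1978).

\bibitem{knapp}
A.~W.~Knapp, \emph{Representation theory of semisimple groups: an overview based on examples}, Princeton University Press, 1986.

\bibitem{kv}
A.~W.~Knapp and D.~A.~Vogan, Jr., \emph{Cohomological induction and unitary representations}, Princeton University Press, 1995.

\bibitem{konno}
K.~Konno and T.~Konno, \emph{On doubling construction for real unitary dual pairs}, Kyushu J. Math. \textbf{61} (2007).

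\bibitem{li}
J.-S.~Li, \emph{Theta lifting for unitary representations with nonzero cohomology}, Duke Math. J. \textbf{61} (1990).

\bibitem{ma}
J.-J.~Ma, \emph{Derived functor modules, dual pairs and $U(\mathfrak g)^K$-actions}, arXiv:1310.6378.

\bibitem{mr}
C.~M{\oe}glin and D.~Renard, \emph{Sur les paquets d'Arthur des groupes unitaires et quelques cons\'equences pour les groupes classiques non quasi-d\'eploy\'es}, Pacific J. Math. \textbf{299} (2019).

\bibitem{paul1}
A.~Paul, \emph{Howe correspondence for real unitary groups}, J. Funct. Anal. \textbf{159} (1998).

\bibitem{paul2}
A.~Paul, \emph{Howe correspondence for real unitary groups II}, Proc. Amer. Math. Soc. \textbf{128} (2000).

\bibitem{przebinda}
T.~Przebinda, \emph{The duality correspondence of infinitesimal characters}, Colloq. Math. \textbf{70} (1996).

\bibitem{schmid}
W.~Schmid, \emph{Homogeneous complex manifolds and representations of semisimple Lie groups}, Ph.D. thesis, University of California, Berkeley, 1967.

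\bibitem{vogan}
D.~A.~Vogan, Jr., \emph{Unitarizability of certain series of representations}, Ann. of Math. \textbf{120} (1984).

\bibitem{wong}
H.-W.~Wong, \emph{Dolbeault cohomological realization of Zuckerman modules associated with finite rank representations}, J. Funct. Anal. \textbf{129} (1995).

\bibitem{zuckerman}
G.~Zuckerman, \emph{Tensor products of finite and infinite dimensional representations of semisimple Lie groups}, Ann. of Math. \textbf{106} (1977).

\end{thebibliography}

\end{document}
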